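\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\Raff}{\mathcal R^{\rm aff}}
\newcommand{\D}{{\rm d}}
\newcommand{\E}{{\rm e}}
\newcommand{\tr}[1]{{}^t#1}

\begin{document}

\title[Radon transform, shearlets and wavelets: a short proof]
{A short proof that the Radon transform intertwines shearlets and wavelets}
\author{Claude}
\date{Autonomous unpublished manuscript}

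\begin{abstract}
We give a short proof of the theorem of Bartolucci, De Mari, De Vito and Odone
that the unitary affine Radon transform turns the quasi-regular representation
attached to a shearlet dilation group into a tensor product of wavelet-type
representations. We construct the unitary transform from two Fourier transforms
and one change of variables. The theorem then follows from a two-line
computation, valid for all group elements and all square-integrable signals at
once.
\end{abstract}

\keywords{shearlets; wavelets; Radon transform}

\maketitle

\section{Introduction}

Wavelets describe a signal on the line by position and scale. In several
variables one also needs direction, and shearlets \cite{KL} supply it without
giving up the group structure behind wavelet analysis. The Radon transform deals
with direction in another way, by replacing a function of several variables with
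a family of functions of one variable. Bartolucci, De Mari, De Vito and Odone
\cite{BDDO} discovered that the two constructions fit together exactly: the Radon
transform, written in affine coordinates and made unitary, carries the shearlet
representation to a tensor product of wavelet-type representations.

The aim of this note is to prove their theorem, in its full generality, with
nothing more than Plancherel's theorem, Fubini's theorem and changes of
variables.

The idea is already visible in the plane. There the shearlet representation is
\[
S_{b,s,a}f(x)=|a|^{-3/4}f\bigl(h_{s,a}^{-1}(x-b)\bigr),\qquad
h_{s,a}=a\begin{bmatrix}1&-s|a|^{-1/2}\\0&|a|^{-1/2}\end{bmatrix},
\]
and the affine Radon transform is $\Raff f(v,t)=\int_\R f(t-vy,y)\,\D y$. If
$\cI$ is the Fourier multiplier $|\tau|^{1/2}$ in the variable $t$, then
$\cI\Raff$ has a unitary extension $\cQ$ to $L^2(\R^2)$, and the theorem says that
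\begin{equation}\label{plane}
\cQ S_{b,s,a}f(v,t)=|a|^{-3/4}\,
\cQ f\Bigl(\frac{v-s}{|a|^{1/2}},\frac{t-b_1-vb_2}{a}\Bigr).
\end{equation}
Write a frequency as $\xi=(\tau,\tau v)$. In these coordinates the matrix
$\tr{h_{s,a}}$ acts on $v$ and $\tau$ separately, by
\[
(v,\tau)\longmapsto\Bigl(\frac{v-s}{|a|^{1/2}},\,a\tau\Bigr).
\]
Moreover $\cQ f$ is obtained by writing $\widehat f$ in the same coordinates,
multiplying by the square root of the Jacobian and inverting the Fourier
transform in $\tau$. The first fact produces the two factors in \eqref{plane}.
The second explains why $\cQ$ is unitary.

We know of two earlier proofs. The one in \cite{BDDO} builds $\cQ$ by completing
the domain of $\cI$, extending $\Raff$ and $\cI$ separately, and showing that
their ranges are dense. It then splits a group element into a translation, a
shear and a dilation. For each of the three it combines, on a dense subspace, a
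covariance rule for $\Raff$ with a commutation rule for $\cI$. The second proof,
by Alberti, Bartolucci, De Mari and De Vito \cite{ABDD}, is part of a general
theory of dual pairs, which they apply to the standard shearlet group. It uses
the closure of the Radon transform, its polar decomposition, the irreducibility
of both representations and a theorem of Duflo and Moore \cite{DM}.

The ingredients of our argument are known. The slice theorem and the Plancherel
formula for the Radon transform are classical \cite{Hel}, and their affine
versions appear in \cite{Gro,Rub,BDDO}. The formula \eqref{Q} that we use to
define $\cQ$ occurs in \cite{BDDO} as the third form of the Fourier slice
theorem. There it is deduced from the existence of $\cQ$ by a limiting argument,
and it is not used to prove the intertwining. The computation closest to ours is
due to Bartolucci, Pilipovi\'c and Teofanov \cite[Section~3]{BPT}. They observe
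that the frequency form of the planar shearlet coefficients, for a factorized
window, follows directly from Plancherel's theorem in the coordinates
$(\tau,\tau v)$. A related formula for discrete shearlets is in \cite{CV}. In
\cite{ADDDF}, the Fourier transform followed by a different nonlinear
substitution relates shearlet representations to the metaplectic one.

What we add is a simpler order of argument. Once \eqref{Q} is taken as the
starting point, $\cQ$ is a product of three unitary maps, so that there is no
space to complete and no range to study. The intertwining is then checked
directly on $L^2(\R^d)$, without splitting the group element and without moving
an unbounded operator past the representation. The Radon transform enters only
once, when we recognize $\cQ$ as the extension of $\cI\Raff$. No result from the
works above is assumed.

Section~\ref{prelim} contains the definitions and the construction of $\cQ$.
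Section~\ref{main} contains the theorem and two consequences. The whole argument
consists of the proofs of Proposition~\ref{extension} and
Theorem~\ref{intertwining}.

\section{Preliminaries}\label{prelim}

\subsection{Notation}
Throughout, $d\ge2$ and $\R^\times=\R\setminus\{0\}$. Vectors are columns, and for
$v\in\R^{d-1}$ we write $n(v)\in\R^d$ for the vector with components $(1,v)$.
Identities between elements of $L^2$ hold almost everywhere.

The Fourier transform is
$\cF f(\xi)=\widehat f(\xi)=\int f(x)\E^{-2\pi i\,\xi\cdot x}\,\D x$, extended
unitarily to $L^2$. An integrable function with square-integrable Fourier
transform lies in $L^2$, and the two meanings of $\widehat f$ then agree. On
$L^2(\R^{d-1}\times\R)$ we denote by $\cF_t=\operatorname{I}\otimes\cF$ the unitary
Fourier transform in the last variable, so that $\cF_tg(v,\cdot)=\cF[g(v,\cdot)]$
for almost every $v$.

For $b\in\R^k$, $h\in{\rm GL}(k,\R)$ and $f\in L^2(\R^k)$, put
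\[
\pi_{b,h}f(x)=|\det h|^{-1/2}f\bigl(h^{-1}(x-b)\bigr).
\]
We shall use the familiar rule
\begin{equation}\label{rule}
\cF(\pi_{b,h}f)(\xi)=|\det h|^{1/2}\,\E^{-2\pi i\,\xi\cdot b}\,\widehat f(\tr{h}\xi)
\end{equation}
for $k=d$ and for $k=1$.

\subsection{Shearlet dilation groups}
We work with the class of groups considered in \cite{BDDO}. It extends the class
of \cite{FT} by allowing shears that do not commute.

\begin{defn}
Fix $\lambda_1,\dots,\lambda_{d-1}\in\R$ and a smooth map $B$ from $\R^{d-1}$ to
the unipotent upper triangular matrices of size $d-1$. For $s\in\R^{d-1}$ and
$a\in\R^\times$ let
\[
h_{s,a}=a\begin{bmatrix}1&-\tr{s}\\0&B(s)\end{bmatrix}
\begin{bmatrix}1&0\\0&\Lambda(a)\end{bmatrix},\qquad
\Lambda(a)={\rm diag}\bigl(|a|^{\lambda_1},\dots,|a|^{\lambda_{d-1}}\bigr).
\]
The set $H$ of these matrices is a \emph{shearlet dilation group} if it is a
subgroup of ${\rm GL}(d,\R)$ in which the matrices $h_{s,1}$ form a Lie subgroup.
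\end{defn}

Put $\lambda_D=\lambda_1+\dots+\lambda_{d-1}$ and
$\sigma_{s,a}(v)=\Lambda(a)\bigl(\tr{B(s)}v-s\bigr)$. The map $\sigma_{s,a}$ is an
affine bijection of $\R^{d-1}$ with Jacobian $|a|^{\lambda_D}$. Multiplying out
the matrices gives
\begin{equation}\label{key}
\tr{h_{s,a}}\,n(v)=a\,n\bigl(\sigma_{s,a}(v)\bigr),\qquad
|\det h_{s,a}|=|a|^{d+\lambda_D}.
\end{equation}

\subsection{The representations}
The \emph{shearlet representation} of $G=\R^d\rtimes H$ on $L^2(\R^d)$ is
$S_{b,s,a}=\pi_{b,h_{s,a}}$. The \emph{wavelet representation} of
$\R\rtimes\R^\times$ on $L^2(\R)$ is the case $k=1$ of $\pi$, namely
\[
W_{c,a}u(t)=|a|^{-1/2}u\Bigl(\frac{t-c}{a}\Bigr).
\]
By \eqref{key}, the maps $\sigma_{s,a}$ form a right action of $H$ on $\R^{d-1}$.
Hence
\[
V_{s,a}u(v)=|a|^{\lambda_D/2}\,u\bigl(\sigma_{s,a}(v)\bigr)
\]
is a unitary representation of $H$ on $L^2(\R^{d-1})$. As in \cite{BDDO}, the
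translation parameter in the tensor product below depends on the first variable:
for $g\in L^2(\R^{d-1}\times\R)$,
\begin{equation}\label{tensor}
(V_{s,a}\otimes W_{n(v)\cdot b,a})\,g(v,t)
=|a|^{\lambda_D/2}\,W_{n(v)\cdot b,a}\bigl[g(\sigma_{s,a}(v),\cdot)\bigr](t).
\end{equation}

\begin{example}[The standard shearlet group]
If $B(s)=\operatorname{I}_{d-1}$ and every $\lambda_j$ equals $\gamma-1$, then
$\sigma_{s,a}(v)=(v-s)/|a|^{1-\gamma}$ and $V$ is a wavelet representation in
$d-1$ variables. The introduction describes the case $d=2$, $\gamma=1/2$.
\end{example}

\subsection{The affine Radon transform}
For a Borel function $f\in L^1(\R^d)$, the \emph{affine Radon transform} is
\[
\Raff f(v,t)=\int_{\R^{d-1}}f(t-v\cdot y,\,y)\,\D y,\qquad
(v,t)\in\R^{d-1}\times\R .
\]
For fixed $v$, the substitution $x=(t-v\cdot y,y)$ has Jacobian $1$ and satisfies
$n(v)\cdot x=t$. Fubini's theorem therefore shows that $\Raff f$ is defined almost
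everywhere and measurable, that $\Raff f(v,\cdot)\in L^1(\R)$ for every $v$, and
that the slice formula holds:
\begin{equation}\label{slice}
\int_\R\Raff f(v,t)\,\E^{-2\pi i\tau t}\,\D t
=\int_{\R^d}f(x)\,\E^{-2\pi i\tau\,n(v)\cdot x}\,\D x
=\widehat f\bigl(\tau n(v)\bigr).
\end{equation}

\subsection{The unitary extension}
Let $\cI=\cF_t^{-1}|\tau|^{\frac{d-1}{2}}\cF_t$, with its natural domain $\cD$ in
$L^2(\R^{d-1}\times\R)$, and let
\[
\cA=\Bigl\{f\in L^1(\R^d)\cap L^2(\R^d):
\int_{\R^d}\frac{|\widehat f(\xi)|^2}{|\xi_1|^{d-1}}\,\D\xi<+\infty\Bigr\}.
\]

\begin{proposition}\label{extension}
The formula
\begin{equation}\label{Q}
\cF_t\cQ f(v,\tau)=|\tau|^{\frac{d-1}{2}}\,\widehat f\bigl(\tau n(v)\bigr)
\end{equation}
defines a unitary operator $\cQ$ from $L^2(\R^d)$ onto $L^2(\R^{d-1}\times\R)$.
Moreover $\Raff\cA\subset\cD$, and $\cQ$ is the only bounded operator that agrees
with $\cI\Raff$ on $\cA$.
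\end{proposition}

\begin{proof}
The map $(v,\tau)\mapsto\tau n(v)$ is a diffeomorphism of
$\R^{d-1}\times\R^\times$ onto $\{\xi\in\R^d:\xi_1\ne0\}$. Its Jacobian has modulus
$|\tau|^{d-1}$, and both sets have negligible complement. So the map that sends
$\widehat f$ to the right-hand side of \eqref{Q} is unitary. Since $\cF$ and
$\cF_t$ are unitary, so is $\cQ$.

Let $f\in\cA$. The same change of variables gives
\[
\int_{\R^{d-1}\times\R}\bigl|\widehat f(\tau n(v))\bigr|^2\,\D v\,\D\tau
=\int_{\R^d}\frac{|\widehat f(\xi)|^2}{|\xi_1|^{d-1}}\,\D\xi<+\infty .
\]
By \eqref{slice} and Plancherel's theorem in $t$, applied for almost every $v$,
the function $\Raff f$ is square integrable and
$\cF_t\Raff f(v,\tau)=\widehat f(\tau n(v))$. Comparing with \eqref{Q}, we see that
$\Raff f\in\cD$ and $\cI\Raff f=\cQ f$. Uniqueness holds because $\cA$ is dense in
$L^2(\R^d)$: it contains every $f$ with $\widehat f\in C_c^\infty(\{\xi_1\neq0\})$.
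\end{proof}

\begin{remark}
The operator called $\cQ$ in \cite{BDDO} is by construction a bounded extension
of $\cI\Raff|_{\cA}$. It therefore coincides with the one defined by \eqref{Q}.
\end{remark}

\section{The Intertwining Theorem and two consequences}\label{main}

\subsection{The main Theorem}

\begin{theorem}[Bartolucci, De Mari, De Vito, Odone]\label{intertwining}
Let $H$ be a shearlet dilation group and let $\cQ$ be the unitary extension of
$\cI\Raff$. For all $(b,s,a)\in G$ and all $f\in L^2(\R^d)$,
\[
\cQ S_{b,s,a}f(v,t)=(V_{s,a}\otimes W_{n(v)\cdot b,a})\,\cQ f(v,t).
\]
\end{theorem}

\begin{proof}
Abbreviate $w=\sigma_{s,a}(v)$ and $c=n(v)\cdot b$, and recall that $\sigma_{s,a}$
is an affine bijection, so that it preserves null sets. By \eqref{Q},
\eqref{rule} and \eqref{key},
\begin{align*}
\cF_t\cQ S_{b,s,a}f(v,\tau)
&=|\tau|^{\frac{d-1}{2}}\,|a|^{\frac{d+\lambda_D}{2}}\,\E^{-2\pi i\tau c}\,
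\widehat f\bigl(a\tau\,n(w)\bigr)\\
&=|a|^{\frac{\lambda_D}{2}}\cdot|a|^{\frac12}\,\E^{-2\pi i\tau c}\,
\cF_t\cQ f(w,a\tau).
\end{align*}
By \eqref{rule} with $k=1$, for almost every $v$ the last line is the Fourier
transform of $|a|^{\lambda_D/2}\,W_{c,a}[\cQ f(w,\cdot)]$. In view of
\eqref{tensor}, this is the assertion.
\end{proof}

\subsection{The shearlet coefficients}
For completeness we recover the two coefficient formulas of \cite{BDDO}. Write
\[
\cS_\psi f(b,s,a)=\langle f,S_{b,s,a}\psi\rangle,\qquad
\cW_\phi u(c,a)=\langle u,W_{c,a}\phi\rangle .
\]

\begin{corollary}
Let $\psi\in L^2(\R^d)$ satisfy
$\widehat\psi(\tau n(v))=\widehat{\psi_1}(\tau)\,\phi_2(v)$, where
$\psi_1\in L^2(\R)$ and $\phi_2\in L^2(\R^{d-1})$. Assume that
$\widehat{\phi_1}=|\tau|^{\frac{d-1}{2}}\widehat{\psi_1}$ lies in $L^2(\R)$. Then,
for $f\in L^2(\R^d)$,
\begin{equation}\label{first}
\cS_\psi f(b,s,a)=\int_{\R^{d-1}}
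\cW_{\phi_1}\bigl(\cQ f(v,\cdot)\bigr)(n(v)\cdot b,a)\,
\overline{V_{s,a}\phi_2(v)}\,\D v .
\end{equation}
If in addition $\widehat{\chi_1}=|\tau|^{d-1}\widehat{\psi_1}$ lies in $L^2(\R)$
and $f\in L^1(\R^d)$, then
\begin{equation}\label{second}
\cS_\psi f(b,s,a)=|a|^{-\frac{d-1}{2}}\int_{\R^{d-1}}
\cW_{\chi_1}\bigl(\Raff f(v,\cdot)\bigr)(n(v)\cdot b,a)\,
\overline{V_{s,a}\phi_2(v)}\,\D v .
\end{equation}
\end{corollary}

\begin{proof}
By \eqref{Q} we have $\cQ\psi=\phi_2\otimes\phi_1$. Applying
Theorem~\ref{intertwining} and Fubini's theorem to
$\cS_\psi f(b,s,a)=\langle\cQ f,\cQ S_{b,s,a}\psi\rangle$ gives \eqref{first}.

Now let $f\in L^1\cap L^2$. For almost every $v$, the function
$\tau\mapsto\widehat f(\tau n(v))$ is bounded and its product with
$|\tau|^{\frac{d-1}{2}}$ lies in $L^2(\R)$. Hence it lies in $L^2(\R)$ itself, and
by \eqref{slice} so does $\Raff f(v,\cdot)$. By \eqref{rule},
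\[
|\tau|^{\frac{d-1}{2}}\cF(W_{c,a}\phi_1)=|a|^{-\frac{d-1}{2}}\cF(W_{c,a}\chi_1).
\]
Together with \eqref{slice}, \eqref{Q} and Plancherel's theorem, this yields
\[
\langle\cQ f(v,\cdot),W_{c,a}\phi_1\rangle
=|a|^{-\frac{d-1}{2}}\langle\Raff f(v,\cdot),W_{c,a}\chi_1\rangle
\]
for every $c\in\R$, which turns \eqref{first} into \eqref{second}.
\end{proof}

\subsection{The full affine group}
The proof of Theorem~\ref{intertwining} uses only \eqref{key}, and every
invertible matrix satisfies a relation of that kind. Given $h\in{\rm GL}(d,\R)$,
let $\alpha_h(v)$ be the first component of $\tr{h}\,n(v)$. This is a nonzero
affine function of $v$, so it vanishes on a null set. Outside that set, define
$\sigma_h(v)$ by $\tr{h}\,n(v)=\alpha_h(v)\,n(\sigma_h(v))$.

\begin{proposition}
For all $b\in\R^d$, $h\in{\rm GL}(d,\R)$ and $f\in L^2(\R^d)$,
\[
\cQ\pi_{b,h}f(v,t)=\frac{|\det h|^{1/2}}{|\alpha_h(v)|^{d/2}}\;
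W_{n(v)\cdot b,\,\alpha_h(v)}\bigl[\cQ f(\sigma_h(v),\cdot)\bigr](t).
\]
\end{proposition}

\begin{proof}
The map $\sigma_h$ is a diffeomorphism of $\{\alpha_h\ne0\}$ onto
$\{\alpha_{h^{-1}}\ne0\}$, with inverse $\sigma_{h^{-1}}$, so it preserves null
sets. With $a=\alpha_h(v)$, $w=\sigma_h(v)$ and $c=n(v)\cdot b$, formulas
\eqref{Q} and \eqref{rule} give
\[
\cF_t\cQ\pi_{b,h}f(v,\tau)=|\det h|^{\frac12}|a|^{-\frac d2}\cdot
|a|^{\frac12}\,\E^{-2\pi i\tau c}\,\cF_t\cQ f(w,a\tau),
\]
and we conclude as before by \eqref{rule} with $k=1$.
\end{proof}

The scale $\alpha_h(v)$ is independent of $v$ exactly when the first coordinate
vector is an eigenvector of $h$. This property of the matrices $h_{s,a}$ is what
makes the dilation part act as a tensor product in Theorem~\ref{intertwining}.

\end{document}
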